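\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\err}{\operatorname{err}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Left and right convergence of sparse graphs at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For bounded degree graphs, convergence of neighborhood distributions is equivalent to convergence of free energies at high temperature. Local-global, partition and large deviation convergence were introduced to capture the global structure that matters at lower temperatures. We prove that these notions coincide when the vertices carry independent random labels, and that they are then also equivalent to the convergence of all microcanonical free energies in a random field, and to that of all microcanonical ground state energies. This is a bounded degree counterpart of the equivalence theorem for dense graphs. The labels cannot be omitted: we construct regular graphs that converge in the large deviation sense but not locally-globally, which disproves a conjecture of Borgs, Chayes and Gamarnik. We do not decide whether local-global convergence without labels implies right convergence. We prove that a two-round version of it does, and that the implication itself would give a superlinear lower bound for linear circuits computing the Walsh--Hadamard transform over $\F_3$.
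\end{abstract}

\section{Introduction}

A basic fact about dense graph limits is that very different notions of convergence agree. Subgraph densities converge if and only if the sets of quotients do, if and only if the microcanonical free energies or ground state energies do \cite{BCLSV}. For graphs of bounded degree, the known counterpart is a statement about high temperature. Borgs, Chayes, Kahn and Lov\'asz \cite{BCKL} showed that left convergence, in the sense of Benjamini and Schramm \cite{BeSch}, is equivalent to the convergence of free energies for a restricted class of target graphs. L.~M.~Lov\'asz \cite{LML} gave a short proof using only targets with all weights close to $1$.

At low temperature, free energies depend on more than the local structure, and several finer notions have been proposed. Bollob\'as and Riordan \cite{BR} introduced partition convergence and colored neighborhood convergence. The latter was developed by Hatami, Lov\'asz and Szegedy \cite{HLS} under the name local-global convergence. Borgs, Chayes and Gamarnik \cite{BCG} introduced large deviation convergence and proved that it implies right and partition convergence. They also showed that partition convergence implies neither left nor right convergence, and that right convergence does not imply partition convergence. They conjectured that large deviation convergence implies local-global convergence, and left open whether local-global convergence implies right convergence. Recently, Szegedy \cite{Sz} proved that colored stars, and even colored paths of length two, determine local-global convergence. In this paper we prove an equivalence theorem that holds at all temperatures, and we disprove the conjecture from \cite{BCG}.

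Throughout, $(G_n)$ is a sequence of simple graphs with degrees at most $D$, where $D\ge1$, and $v(G_n)=|V(G_n)|\to\infty$. When one graph $G$ is under discussion, we write $V=V(G)$ and $N=v(G)$. Colorings need not be proper. For a coloring $\sigma$ of $V$ by a finite set $A$, let $P_r(G,\sigma)$ be the distribution of the rooted, colored, induced $r$-neighborhood of a uniformly random vertex. The \emph{quotient} $X(G,\sigma)\in[0,D]^{A\cup A^2}$ is given by
\[
X(G,\sigma)_i=\frac{|\sigma^{-1}(i)|}{N},\qquad
X(G,\sigma)_{ij}=\frac{|\{(u,v):uv\in E(G),\ \sigma(u)=i,\ \sigma(v)=j\}|}{N}.
\]
Distances between vectors are taken in the $\ell_1$ norm, and convergence of compact sets refers to the Hausdorff metric.

\begin{definition}[Local-global and partition convergence]
Let
\[
Q_{k,r}(G)=\{P_r(G,\sigma):\sigma\in[k]^V\},\qquad S_k(G)=\{X(G,\sigma):\sigma\in[k]^V\}.
\]
The sequence $(G_n)$ is \emph{local-global convergent} if $Q_{k,r}(G_n)$ converges for all $k$ and $r$. It is \emph{partition convergent} if $S_k(G_n)$ converges for all $k$.
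\end{definition}

A \emph{target graph} $H$ on $[k]$ consists of positive vertex weights $w_i$ and positive edge weights $w_{ij}=w_{ji}$, loops included. The weight of $\sigma\in[k]^V$ is $\prod_v w_{\sigma(v)}\prod_{uv\in E(G)}w_{\sigma(u)\sigma(v)}$, and $\hom(G,H)$ is the sum of these weights.

\begin{definition}[Right and large deviation convergence]
The sequence $(G_n)$ is \emph{right convergent} if $\frac1{v(G_n)}\log\hom(G_n,H)$ converges for every target graph $H$. It is \emph{large deviation convergent} if for every $k$, the quotient $X(G_n,\sigma)$ of a uniformly random $k$-coloring satisfies a large deviation principle with speed $v(G_n)$.
\end{definition}

This is one of the two equivalent definitions of large deviation convergence in \cite{BCG}. The quotients lie in a compact cube, so by the theorems of Varadhan and Bryc \cite[Sections 4.3 and 4.4]{DZ} it says exactly that
\[
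L(G,\Phi)=\frac1N\log\sum_{\sigma\in[k]^V}e^{N\Phi(X(G,\sigma))}
\]
converges along $(G_n)$ for every $k$ and every continuous function $\Phi$ on the cube.

We now add labels. A labeling is a map $\omega:V\to[m]$. Labels are given in advance, while colors are summed or optimized over. We define $Q_{k,r}(G,\omega)$, $S_k(G,\omega)$ and $L(G,\omega,\Phi)$ as above, with $\sigma$ still running over $[k]^V$, but with $P_r$ and $X$ evaluated at the pair $(\omega,\sigma):V\to[m]\times[k]$. In a \emph{target graph with $m$ fields}, the vertex weights may depend on the label, so that $\sigma$ has weight
\[
w_H(\omega,\sigma)=\prod_{v\in V}w_{\sigma(v)}(\omega(v))\prod_{uv\in E(G)}w_{\sigma(u)\sigma(v)}.
\]
For random $\omega$, this is a spin system in a random external field. Omitting the customary minus sign, its \emph{free energy} and \emph{ground state energy} are
\[
F(G,\omega,H)=\frac1N\log\sum_\sigma w_H(\omega,\sigma),\qquad
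\mathcal E(G,\omega,H)=\frac1N\log\max_\sigma w_H(\omega,\sigma).
\]
For a probability vector $a$ on $[k]$, call $\sigma$ an \emph{$a$-coloring} if $\big||\sigma^{-1}(i)|-a_iN\big|\le1$ for all $i$. Restricting the sum and the maximum to $a$-colorings gives the \emph{microcanonical} versions $F_a$ and $\mathcal E_a$.

In the next two theorems, $\omega_n$ is a uniformly random labeling $V(G_n)\to[m]$, and convergence means convergence in probability to a nonrandom limit.

\begin{theorem}\label{main}
Let $(G_n)$ have degrees at most $D$. The following statements are equivalent.
\begin{enumerate}
\item $Q_{k,r}(G_n,\omega_n)$ converges for all $m,k,r$.
\item $S_k(G_n,\omega_n)$ converges for all $m,k$.
\item $L(G_n,\omega_n,\Phi)$ converges for all $m,k$ and all continuous $\Phi$.
\item $F_a(G_n,\omega_n,H)$ converges for all $m$, all target graphs $H$ with $m$ fields, and all $a$.
\item $\mathcal E_a(G_n,\omega_n,H)$ converges for all $m$, all target graphs $H$ with $m$ fields, and all $a$.
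\end{enumerate}
\end{theorem}

Taking $m=1$, we see that any one of these conditions implies left, right, partition, local-global and large deviation convergence. If the sizes of the color classes are not prescribed, then exactly the convex part of the information remains.

\begin{theorem}\label{convex}
Let $(G_n)$ have degrees at most $D$. The following statements are equivalent.
\begin{enumerate}
\item The convex hull of $Q_{k,r}(G_n,\omega_n)$ converges for all $m,k,r$.
\item $F(G_n,\omega_n,H)$ converges for all $m$ and all target graphs $H$ with $m$ fields.
\item $\mathcal E(G_n,\omega_n,H)$ converges for all $m$ and all target graphs $H$ with $m$ fields.
\end{enumerate}
\end{theorem}

Theorem \ref{main} also gives a criterion for right convergence that involves neither randomness nor the counting of colorings. Partition convergence records what can be achieved by choosing one coloring. It is enough to record what can be achieved in two rounds.

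\begin{corollary}\label{tworound}
Suppose that for all $m$ and $k$, the family of sets $\{S_k(G_n,\omega):\omega\in[m]^{V(G_n)}\}$ converges, in the Hausdorff metric on families of compact sets. Then the conditions of Theorem \ref{main} hold. In particular, $(G_n)$ is right convergent.
\end{corollary}

By compactness, every sequence has a subsequence to which the corollary applies. Our remaining results concern graphs without labels. The first disproves the conjecture of Borgs, Chayes and Gamarnik.

\begin{theorem}\label{counter}
For every $d\ge3$, there is a sequence of connected bipartite $d$-regular graphs that is large deviation convergent but not local-global convergent. In fact, for some $k$, even the convex hulls of the sets $Q_{k,1}$ do not converge.
\end{theorem}

We do not settle whether local-global convergence alone implies right convergence, but we show what a proof would have to accomplish. A \emph{linear circuit} over $\F_3$ is a sequence of gates, each computing a linear combination of two inputs or earlier gates. There is no restriction on the depth. Let $s_K$ be the least number of gates needed to compute $u\mapsto Wu$, where $W=((-1)^{x\cdot y})_{x,y\in\F_2^K}$ is the Walsh--Hadamard matrix.

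\begin{theorem}\label{barrier}
If every local-global convergent sequence of bounded degree graphs is right convergent, then $s_K/2^K\to\infty$.
\end{theorem}

Proving superlinear lower bounds for explicit linear maps over a finite field is a problem that goes back to Valiant \cite{Val}; see \cite{JS}. The recent bounds for related transforms discussed in \cite{Tomar} are stated there conditionally, and we do not know of an unconditional one at unrestricted depth.

The proof of Theorem \ref{main} has two parts. In Section \ref{rankings} we show that every free energy is approximated, uniformly over all graphs, by a ground state energy in a random field on the same graph. In Section \ref{neighborhoods} we show that ground state energies in a random field determine the colored neighborhood statistics. Theorems \ref{counter} and \ref{barrier} are proved in Sections \ref{lifts} and \ref{circuits}, which can be read independently.

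\section{Free energies and random rankings}\label{rankings}

In this section, we replace a sum over colorings by a maximum. We color the graph $M$ times, let every vertex rank the possible $M$-tuples of colors at random, and reward tuples that are ranked well.

\begin{proposition}\label{rank}
Let $|V|=N$, let $U:[k]^V\to\mathbb R$ be any function, let $M\ge1$, and put $q=k^M$. Let $\gamma_v$, $v\in V$, be independent uniformly random bijections $[k]^M\to[q]$, and set
\[
R=\max_{\sigma_1,\dots,\sigma_M\in[k]^V}\Bigg(\sum_{j=1}^MU(\sigma_j)+\sum_{v\in V}\log\frac{q}{\gamma_v(\sigma_1(v),\dots,\sigma_M(v))}\Bigg).
\]
Then
\[
\Bigg|\frac{\E R}{MN}-\frac1N\log\sum_{\sigma\in[k]^V}e^{U(\sigma)}\Bigg|\le\frac{\log(1+M\log k)}{M}.
\]
\end{proposition}

The idea of counting by randomly weighted optimization is due to Barvinok and Samorodnitsky \cite{BaSa}, who showed that with logistic weights the estimate becomes sharp as the entropy per coordinate grows. See also Hazan and Jaakkola \cite{HJ} for partition functions. Proposition \ref{rank} is a variant with finitely many labels, in which the $M$ copies put us in the sharp regime. We first treat a single vertex. Write $c_q=1+\frac12+\dots+\frac1q\le1+\log q$.

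\begin{lemma}\label{onesite}
Let $p$ be a positive probability vector on a set of size $q$, and let $\gamma$ be a uniformly random bijection from this set to $[q]$. Then
\[
\E\max_x\log\frac{q\,p(x)}{\gamma(x)}\ge-\log c_q.
\]
\end{lemma}

\begin{proof}
Order the entries so that $p_1\ge\dots\ge p_q$. Since they sum to $1$, there is a $j$ with $p_j\ge1/(jc_q)$. Let $Y$ be the smallest value of $\gamma$ on the first $j$ elements. Then $\E Y=(q+1)/(j+1)\le q/j$. The maximum is at least $\log(qp_j/Y)$, so by Jensen's inequality its expectation is at least $\log(jp_j)\ge-\log c_q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rank}]
Let $Z=\sum_\sigma e^{U(\sigma)}$. Regard $\tau=(\sigma_1,\dots,\sigma_M)$ as one coloring by $[k]^M$, and give it the probability $p(\tau)=Z^{-M}\prod_je^{U(\sigma_j)}$. Then
\[
R-M\log Z=\max_\tau\log\Bigg(p(\tau)\prod_v\frac q{\gamma_v(\tau(v))}\Bigg).
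\]
For fixed $\tau$, the product over $v$ has expectation $c_q^N$. Bounding the maximum by a sum inside the logarithm and using Jensen's inequality, we get $\E R-M\log Z\le N\log c_q$.

For the lower bound, order the vertices and choose $\tau$ one vertex at a time. On reaching $v$, let $p_v$ be the conditional distribution, under $p$, of the color of $v$ given the colors chosen so far. Choose $\tau(v)$ to maximize $p_v(x)/\gamma_v(x)$. The vector $p_v$ depends only on the rankings at earlier vertices, so it is independent of $\gamma_v$, and Lemma \ref{onesite} applies. Since $p(\tau)=\prod_vp_v(\tau(v))$, we get $\E R-M\log Z\ge-N\log c_q$. Dividing by $MN$ finishes the proof.
\end{proof}

\section{Ground states and colored neighborhoods}\label{neighborhoods}

In this section, we recover the sets $Q_{k,r}$ from ground state energies, and then prove the equivalence theorems. As in \cite{Sz}, the color of a vertex will be a proposed description of its neighborhood. Because of the random labels, these descriptions can be checked along single edges.

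\begin{proposition}\label{describe}
Fix $m,k,r$ and a positive integer $m'$, and let $\Omega=[m]\times[m']$. There are a finite set $T$, a target graph $H$ on $T$ with fields indexed by $\Omega$, and a map $b$ from $T$ to the set of $([m]\times[k])$-colored $r$-neighborhoods, with the following property. Let $G$ have degrees at most $D$, and let $\tilde\omega=(\omega,\omega')$ be a uniformly random labeling by $\Omega$. For $\tau\in T^V$, let $\widehat P(\tau)$ be the distribution of $b(\tau(v))$ for a uniformly random vertex $v$. Then for every $1$-Lipschitz function $\Psi$,
\begin{equation}\label{twomax}
\E\,\bigg|\max_{P\in Q_{k,r}(G,\omega)}\Psi(P)-\max_{\tau\in T^V}\Big(\Psi(\widehat P(\tau))+\frac1N\log w_H(\tilde\omega,\tau)\Big)\bigg|\le\frac C{m'},
\end{equation}
where $C$ depends only on $D$ and $r$.
\end{proposition}

\begin{proof}
Let $\Delta=1+D+\dots+D^{r+1}$. Call a vertex \emph{clean} if $\tilde\omega$ is injective on its $(r+1)$-neighborhood, and let $\eta$ be the proportion of vertices that are not clean. Then $\E\eta\le\Delta^2/m'$.

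Let $T$ consist of the pairs $(\ell,t)$, where $\ell\in\Omega$ and $t$ maps the words over $\Omega$ of length at most $r+1$ to $[k]\cup\{*\}$, subject to three conditions:
\begin{itemize}
\item $t(\emptyset)\ne*$;
\item the number $d(t)$ of letters $x\in\Omega$ with $t(x)\ne*$ is at most $D$;
\item if $t(x)=*$ for a letter $x$, then $t(xs)=*$ for all words $s$.
\end{itemize}
Given $\sigma\in[k]^V$, a clean vertex $v$ has a \emph{true description} $(\ell,t)\in T$. Here $\ell=\tilde\omega(v)$, and $t(s)$ is the color at the end of the walk from $v$ whose subsequent vertices have the labels $s$, or $*$ if there is no such walk. There is at most one such walk because $v$ is clean.

The true description determines the labeled and colored $r$-neighborhood of $v$. Indeed, identify its vertices with their labels. They are the letters of the words $\ell s$ with $|s|\le r$ and $t(s)\ne*$, and their colors are given by $t$. Two of them are adjacent if and only if they are consecutive in a word $\ell s$ with $|s|\le r+1$ and $t(s)\neq*$. Let $b(\ell,t)$ be this neighborhood, with the labels $\omega'$ erased. On elements of $T$ that are never true descriptions, define $b$ arbitrarily.

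Now let $\tau\in T^V$, and write $\tau(v)=(\ell_v,t_v)$. Call an ordered pair $(v,u)$ of adjacent vertices \emph{consistent} if $t_v(\ell_us)=t_u(s)$ whenever $|s|\le r$. Set
\begin{align*}
e(v)&=d(t_v)-\deg(v)+(D+1)\,|\{u\sim v:(v,u)\text{ is not consistent}\}|,\\
\pen(\tau)&=\frac1N\Big(\sum_ve(v)+(D+1)^2\,|\{v:\ell_v\ne\tilde\omega(v)\}|\Big).
\end{align*}
Since $\sum_v\deg(v)=2|E(G)|$, the quantity $N\pen(\tau)$ is a sum of vertex terms and symmetric edge terms, and only the vertex terms involve $\tilde\omega$. We can therefore choose $H$ so that $\frac1N\log w_H(\tilde\omega,\tau)=-2\Delta\pen(\tau)$. Note that $-D\le e(v)\le(D+1)^2$.

First, let $\sigma$ be given. Assign to each clean vertex its true description, and to every other vertex any element of $T$ with $\ell_v=\tilde\omega(v)$. Then $e(v)=0$ whenever $v$ and its neighbors are clean. Thus $\pen(\tau)\le(D+1)^3\eta$, and $\widehat P(\tau)$ is within $2\eta$ of $P_r(G,(\omega,\sigma))$. So the first maximum in \eqref{twomax} exceeds the second by at most $(2+2\Delta(D+1)^3)\eta$.

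Conversely, let $\tau$ be given, and define $\sigma(v)=t_v(\emptyset)$. Call $v$ \emph{regular} if it is clean and $\ell_u=\tilde\omega(u)$ holds for $v$ and all its neighbors. Call $v$ \emph{sound} if it is regular and $e(v)=0$. Let $v$ be regular. If some pair $(v,u)$ is not consistent, then $e(v)\ge1$. Otherwise $t_v(\ell_u)=t_u(\emptyset)\ne*$ for the $\deg(v)$ distinct labels $\ell_u$ of its neighbors. In this case $e(v)\ge0$, with equality only if $t_v$ is $*$ on all other letters. This has two consequences.

The first is that $e(v)\ge1$ for every regular vertex that is not sound. The number of vertices that are not regular is at most $\eta N+(D+1)|\{v:\ell_v\ne\tilde\omega(v)\}|$, and each of them has $e(v)\ge1-(D+1)$. Hence the proportion of vertices that are not sound is at most $\pen(\tau)+(D+1)\eta$.

The second is that at a sound vertex $v$, we have $t_v(xs)=t_u(s)$ if $v$ has a neighbor $u$ with label $x$, and $t_v(xs)=*$ if it has none. By induction on the length of the word, $\tau(v)$ is the true description of $v$ whenever all vertices within distance $r$ of $v$ are sound. Therefore
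\[
\|\widehat P(\tau)-P_r(G,(\omega,\sigma))\|_1\le2\Delta\big(\pen(\tau)+(D+1)\eta\big).
\]
So the second maximum in \eqref{twomax} exceeds the first by at most $2\Delta(D+1)\eta$. Taking expectations proves the proposition.
\end{proof}

We will repeatedly use the following observation. Suppose that for each $j$, the random variables $Y_n^{(j)}$ are bounded uniformly in $n$ and converge in probability to a constant. If $\limsup_n\E|Y_n-Y_n^{(j)}|\to0$ as $j\to\infty$, then these constants form a Cauchy sequence, and $Y_n$ converges in probability to its limit.

\begin{proof}[Proof of Theorem \ref{main}]
The quotient is a linear function of $P_1$, so $(1)$ implies $(2)$.

Assume $(2)$, and apply Proposition \ref{rank} with $U(\sigma)=N\Phi(X(G,(\omega,\sigma)))$. The pair $(\omega,\gamma)$ is a uniformly random labeling with $m\cdot q!$ labels, and $R/(MN)$ is the maximum of a fixed continuous function over $S_q(G,(\omega,\gamma))$. Along $(G_n)$ it is therefore bounded and converges in probability to a constant, and so does its conditional expectation given $\omega$. This conditional expectation is within $\log(1+M\log k)/M$ of $L(G,\omega,\Phi)$. Letting $M\to\infty$ gives $(3)$.

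Assume $(3)$, and fix $H$ and $a$. Let $a(\sigma)$ be the vector of proportions of the color classes of $\sigma$. For $\beta>0$, there is a continuous function $\Phi_\beta$ with
\[
\Phi_\beta(X(G,(\omega,\sigma)))=\frac1N\log w_H(\omega,\sigma)-\beta\|a(\sigma)-a\|_1.
\]
Recoloring one vertex changes $\log w_H$ by at most a constant $C$. Every $\sigma$ can be turned into an $a$-coloring $\sigma'$ by recoloring $j\le N\|a(\sigma)-a\|_1+k$ vertices, and then the term of $\sigma$ in $L(G,\omega,\Phi_\beta)$ is at most $e^{\beta k}e^{(C-\beta)j}w_H(\omega,\sigma')$. Summing over $\sigma$ for each $\sigma'$ gives the upper bound in
\[
-\frac{\beta k}N\le L(G,\omega,\Phi_\beta)-F_a(G,\omega,H)\le\log(1+ke^{C-\beta})+\frac{\beta k}N.
\]
The lower bound follows by keeping only the $a$-colorings. Letting $\beta\to\infty$ after $n\to\infty$ gives $(4)$.

Let $H^\beta$ be obtained by raising all weights of $H$ to the power $\beta$. Then $F_a(G,\omega,H^\beta)/\beta$ is within $(\log k)/\beta$ of $\mathcal E_a(G,\omega,H)$, so $(4)$ implies $(5)$.

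Finally, assume $(5)$. Up to $O(1/N)$, the second maximum in \eqref{twomax} equals
\[
\sup_a\big(\Psi(b_*a)+\mathcal E_a(G,\tilde\omega,H)\big),
\]
where $a$ runs over the probability vectors on $T$ and $b_*a$ is the image of $a$ under $b$. Recoloring shows that $|\mathcal E_a-\mathcal E_{a'}|=O(\|a-a'\|_1+1/N)$. The supremum can thus be approximated by a maximum over a fixed finite set of vectors $a$, and so it converges along $(G_n)$. Letting $m'\to\infty$, we see that the maximum of any $1$-Lipschitz function over $Q_{k,r}(G_n,\omega_n)$ converges. In particular, $\dist(p,Q_{k,r}(G_n,\omega_n))$ converges for every distribution $p$. These functions of $p$ are $1$-Lipschitz on a compact simplex, so they converge uniformly, in probability. The Hausdorff distance of two sets is the uniform distance of their distance functions, and the space of nonempty compact subsets of the simplex is compact. This gives $(1)$.
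\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
The convex hulls converge if and only if the maximum of every linear function over them converges. Since $\mathcal E(G,\omega,H)$ is the maximum of a linear function over $Q_{k,1}(G,\omega)$, $(1)$ implies $(3)$. If $\Psi$ is linear, then $\Psi(\widehat P(\tau))$ can be absorbed into the vertex weights, so the second maximum in \eqref{twomax} is a ground state energy. Hence $(3)$ implies $(1)$.

Raising the weights to a large power shows that $(2)$ implies $(3)$. For the converse, apply Proposition \ref{rank} with $U(\sigma)=\log w_H(\omega,\sigma)$. Then $R/N$ is the ground state energy of a target graph on $[k]^M$ whose fields are indexed by the values of $(\omega,\gamma)$, and we conclude as in the previous proof.
\end{proof}

To prove the corollary, we replace the expectation over labelings by a minimum over a bounded number of shifts. This device is borrowed from Lautemann's argument in complexity theory \cite{Lau}.

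\begin{proof}[Proof of Corollary \ref{tworound}]
Fix $m$, $k$ and a point $x$ of the cube containing the quotients, and let $g(\omega)=-\dist(x,S_k(G,\omega))$. Changing one label changes $g$ by at most $c/N$, where $c=4D+2$. By the bounded differences inequality \cite{McD}, $g$ is concentrated around its mean. To obtain condition $(2)$ of Theorem \ref{main}, it is therefore enough to show that $\E g$ converges along $(G_n)$.

Identify $[m]$ with $\mathbb Z/m\mathbb Z$, and for $M\ge1$ let
\[
g_M=\min_{s_1,\dots,s_M\in[m]^V}\ \max_{\omega\in[m]^V}\ \frac1M\sum_{j=1}^Mg(\omega+s_j).
\]
Averaging over $\omega$ shows that $g_M\ge\E g$. Now choose the $s_j$ independently and uniformly, and let $\epsilon=c\sqrt{\log(2m)/M}$. For a fixed $\omega$, the same inequality shows that the average exceeds $\E g+\epsilon$ with probability at most $e^{-2\epsilon^2MN/c^2}=(2m)^{-2N}$. There are only $m^N$ choices of $\omega$, so $g_M\le\E g+\epsilon$.

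Regard $s=(s_1,\dots,s_M)$ as a labeling with $m^M$ labels. Each $g(\omega+s_j)$ is a maximum over a coloring $\sigma_j$, and we may regard $(\omega,\sigma_1,\dots,\sigma_M)$ as one coloring. The inner maximum in $g_M$ is then the maximum of a fixed continuous function over $S_{mk^M}(G,s)$. By hypothesis, $g_M$ converges along $(G_n)$ for every $M$. Hence so does $\E g$.
\end{proof}

\section{Large deviation convergence without labels}\label{lifts}

In this section, we prove Theorem \ref{counter}. A \emph{random $n$-lift} $B^{(n)}$ of a graph $B$ is obtained by replacing each vertex by a fiber of $n$ vertices, and each edge by an independent uniformly random perfect matching between the two fibers. Every eigenvalue of $B$ is an eigenvalue of its lifts, and we will see that this can be detected from colored neighborhoods. For regular bipartite graphs, however, the free energies retain no information about $B$.

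\begin{proposition}\label{forget}
For every $d\ge3$ and every target graph $H$, there is a number $\Lambda_d(H)$ such that for every bipartite $d$-regular graph $B$,
\[
\frac{\log\hom(B^{(n)},H)}{v(B^{(n)})}\longrightarrow\Lambda_d(H)\quad\text{in probability.}
\]
\end{proposition}

Galanis, \v Stefankovi\v c and Vigoda \cite{GSV} showed that the second moment method applies to every spin system on a random regular bipartite graph, using the multiplicativity of induced matrix norms. We use the same fact in its entropy form, and include the short proof. Let $h$ denote Shannon entropy, and let $\theta=1-1/d$. For a function $J:[k]^2\to\mathbb R$ and a pair of $[k]$-valued random variables, set
\[
\psi_J(X,Y)=\E J(X,Y)+h(X,Y)-\theta\big(h(X)+h(Y)\big).
\]
Let $\psi_J^*$ be the maximum of $\psi_J$ over all joint distributions.

\begin{lemma}\label{tensor}
If $J_2((x_1,x_2),(y_1,y_2))=J(x_1,y_1)+J(x_2,y_2)$, then $\psi_{J_2}^*\le2\psi_J^*$.
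\end{lemma}

\begin{proof}
Take any $X=(X_1,X_2)$ and $Y=(Y_1,Y_2)$, and let $I\ge0$ be the mutual information of $X_2$ and $Y_1$. The chain rule and subadditivity give
\begin{align*}
h(X_1|X_2)+h(Y_1|X_2)+h(X_2|Y_1)+h(Y_2|Y_1)&=h(X)+h(Y)-2I,\\
h(X_1,Y_1|X_2)+h(X_2,Y_2|Y_1)&\ge h(X,Y)-I.
\end{align*}
Apply $\psi_J\le\psi_J^*$ to $(X_1,Y_1)$ conditioned on $X_2$, and to $(X_2,Y_2)$ conditioned on $Y_1$. Averaging and adding, we obtain $2\psi_J^*\ge\psi_{J_2}(X,Y)+(2\theta-1)I$. Since $\theta\ge1/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{forget}]
Let $J(x,y)=\log w_{xy}+\frac1d\log(w_xw_y)$. On a $d$-regular graph, the weight of $\sigma$ is the exponential of the sum of $J(\sigma(u),\sigma(v))$ over the edges. Write $Z=\hom(B^{(n)},H)$, and orient the edges of $B$ from one side to the other.

We split $\E Z$ according to the empirical distribution $\mu_u$ of the colors on each fiber and the empirical distribution $\mu_e$ of the color pairs on each matching. For $e=uv$, the marginals of $\mu_e$ must be $\mu_u$ and $\mu_v$. There are $n^{O(1)}$ choices. In terms of multinomial coefficients, each contributes
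\[
\prod_{u\in V(B)}\binom n{n\mu_u}\prod_{e=uv\in E(B)}\frac{\binom n{n\mu_e}\,e^{n\langle J,\mu_e\rangle}}{\binom n{n\mu_u}\binom n{n\mu_v}}
=\exp\Bigg(n\sum_{e\in E(B)}\psi_J(\mu_e)+O(\log n)\Bigg).
\]
Every summand is at most $\psi_J^*$. Since $B$ is bipartite, we may take all the $\mu_e$ equal to a single approximate maximizer. Thus $\log\E Z=n|E(B)|\psi_J^*+o(n)$. The same computation with $J_2$, together with Lemma \ref{tensor}, gives $\E Z^2\le e^{o(n)}(\E Z)^2$. By the Paley--Zygmund inequality, $Z\ge\E Z/2$ with probability at least $e^{-o(n)}$.

Switching two edges in one matching changes $\log Z$ by at most $4\|J\|_\infty$. Exposing the matchings one edge at a time, Azuma's inequality shows that for fixed $\epsilon>0$, the event $|\log Z-\E\log Z|>\epsilon n$ has exponentially small probability. It follows that $\E\log Z\ge\log\E Z-o(n)$, while Jensen's inequality gives $\E\log Z\le\log\E Z$. The proposition holds with $\Lambda_d(H)=d\psi_J^*/2$.
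\end{proof}

Next we pass from right convergence to large deviation convergence. Write $tG$ for the disjoint union of $t$ copies of $G$.

\begin{lemma}\label{copies}
If $(G_n)$ is right convergent, then there are positive integers $t_n$ such that $(t_nG_n)$ is large deviation convergent.
\end{lemma}

\begin{proof}
Fix $k$, and let $\mathcal K$ be the cube containing the quotients. As in \cite{LML}, consider
\[
f_n(\lambda)=\frac1{v(G_n)}\log\E\,e^{v(G_n)\langle\lambda,X(G_n,\sigma)\rangle},
\]
where $\sigma$ is a uniformly random $k$-coloring. Up to the constant $\log k$, this is the free energy of a target graph. The functions $f_n$ therefore converge pointwise. They are convex and uniformly Lipschitz, so they converge uniformly on bounded sets. Let $f_n^*$ be the Legendre transform of $f_n$, which is infinite outside $\mathcal K$.

The quotient of a random coloring of $tG_n$ is the average of $t$ independent copies of $X(G_n,\sigma)$. Let $\Phi$ be a $C$-Lipschitz function on $\mathcal K$. The theorems of Cram\'er and Varadhan \cite{DZ} give the first equality in
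\begin{align*}
\lim_{t\to\infty}L(tG_n,\Phi)-\log k
&=\sup_{x\in\mathcal K}\big(\Phi(x)-f_n^*(x)\big)\\
&=\sup_{y\in\mathcal K}\Big(\Phi(y)-\inf_{x}\big(f_n^*(x)+C\|x-y\|_1\big)\Big)\\
&=\sup_{y\in\mathcal K}\Big(\Phi(y)-\max_{\|\lambda\|_\infty\le C}\big(\langle\lambda,y\rangle-f_n(\lambda)\big)\Big).
\end{align*}
The second uses the Lipschitz property, and the third is convex duality. The last expression converges as $n\to\infty$.

Take a countable list of Lipschitz functions containing, for every $k$, a dense set of the continuous functions on the corresponding cube. Choose $t_n$ so that $L(t_nG_n,\Phi)$ is within $1/n$ of its limit in $t$ for the first $n$ functions on the list. Then $L(t_nG_n,\Phi)$ converges for every listed $\Phi$. Since $L$ is $1$-Lipschitz in $\Phi$ in the uniform norm, it converges for every continuous $\Phi$.
\end{proof}

We also need a theorem of Bordenave \cite{Bor}; see also \cite{BC}. Call the eigenvalues of a lift that remain after removing those of the base graph, with multiplicity, \emph{new}. The theorem states that if $B$ is a fixed connected $d$-regular graph, $d\ge3$ and $\epsilon>0$, then with probability tending to $1$, all new eigenvalues of $B^{(n)}$ have absolute value at most $2\sqrt{d-1}+\epsilon$.

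\begin{proof}[Proof of Theorem \ref{counter}]
First we choose a connected bipartite $d$-regular graph $B$ with an eigenvalue $\rho\in(2\sqrt{d-1},d)$. Take an $\ell$-lift of $K_{d,d}$ in which one edge is lifted by a cyclic shift and all others by the identity. It is connected, so $d$ is a simple eigenvalue. Its new eigenvalues include those of the adjacency matrix of $K_{d,d}$ with the two entries of that edge replaced by $e^{\pm2\pi i/\ell}$. The largest of these tends to $d$, so any sufficiently large $\ell$ will do. Fix $c>0$ with $2\sqrt{d-1}<\rho-c$ and $\rho+c<d$.

List the target graphs with rational weights. Let $G_n$ be a lift of $K_{d,d}$ for odd $n$, and a lift of $B$ for even $n$. By Proposition \ref{forget} and Bordenave's theorem, we can choose it so that $v(G_n)\ge n$, its new eigenvalues have absolute value at most $\rho-c$, and its free energy is within $1/n$ of $\Lambda_d(H)$ for the first $n$ targets $H$. In particular, $G_n$ is connected. Free energies are uniformly Lipschitz in the logarithms of the weights, so $(G_n)$ is right convergent. By Lemma \ref{copies}, some sequence $(t_nG_n)$ is large deviation convergent.

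Let $\varphi$ be a real eigenvector of $B$ for $\rho$, with mean square $1$, and use its $k$ distinct values as colors. For a coloring $\sigma$ of a graph $G$ with these values, let
\[
\Psi=\frac1N\sum_v\Bigg[\Big(\sum_{u\sim v}\sigma(u)-\rho\,\sigma(v)\Big)^2-c^2\sigma(v)^2\Bigg].
\]
This is a linear function of $P_1(G,\sigma)$. For even $n$, pulling $\varphi$ back to $t_nG_n$ gives $\Psi=-c^2$. For odd $n$, every eigenvalue of $t_nG_n$ is at distance at least $c$ from $\rho$, since those of $K_{d,d}$ are $\pm d$ and $0$. Hence $\Psi\ge0$ for every coloring. So the convex hulls of $Q_{k,1}(t_nG_n)$ do not converge.

It remains to make the graphs connected. Choose an edge $uv$ on a cycle of $G_n$, and replace its copies $u_jv_j$ by the edges $u_jv_{j+1}$, with indices modulo $t_n$. The result is connected, bipartite and $d$-regular. We changed a vanishing proportion of the edges, so $X$ and $P_1$ change by $o(1)$, uniformly over all colorings. Neither conclusion is affected.
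\end{proof}

\section{Local-global convergence without labels}\label{circuits}

In this section, we prove Theorem \ref{barrier}. Colorings can be pulled back along covering maps, so the sets $Q_{k,r}$ must be almost constant somewhere along a long chain of coverings. We show that small circuits would give such chains along which a free energy keeps oscillating.

\begin{proposition}\label{oscillate}
Suppose that $s_K\le C2^K$ for infinitely many $K$. Then there are $D$, $\epsilon>0$ and a target graph $H$ with the following property. For each such $K\ge1$, there are graphs $G_0,\dots,G_K$ with degrees at most $D$ and at least $2^K$ vertices, such that $G_{i+1}$ is a $2$-lift of $G_i$, and for all odd $i<K$,
\[
\frac{\log\hom(G_{i+1},H)}{v(G_{i+1})}-\frac{\log\hom(G_i,H)}{v(G_i)}\ge\epsilon.
\]
\end{proposition}

The graphs will encode systems of linear equations. The pairing of all Boolean functions in equations (c) and (d) below is adapted from a secret sharing construction of Applebaum and Arkis \cite{AA}.

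\begin{proof}
Let $A=\F_2^K$, let $A_i$ be the span of the first $i$ basis vectors, and let $\pi_i:A\to A_i$ be the coordinate projection. Let $\phi:A\to\F_2$ be the indicator function of the union of the sets $A_j\setminus A_{j-1}$ with $j$ odd, and write $\phi_x(y)=\phi(x+y)$. Let $p_i$ be the proportion of $\chi\in A_i$ with $\phi(\chi)=0$. For odd $i<K$, we have $p_i\le1/2$ and $p_{i+1}=(1+p_i)/2$, so
\begin{equation}\label{gap}
p_{i+1}-p_i\ge1/4.
\end{equation}

For $\chi\in A$, we define a homogeneous linear system $\Sigma(\chi)$ over $\F_3$. For every function $g:A\to\F_2$, it has unknown vectors $u_g,\hat u_g,z_g,\hat z_g\in\F_3^A$ and the following equations:
\begin{enumerate}
\item[(a)] $\hat u_g=Wu_g$ and $z_g=W\hat z_g$, written out gate by gate, with a new unknown for each gate;
\item[(b)] $\hat z_g(y)=(-1)^{y\cdot\chi}\hat u_g(y)$ for all $y\in A$;
\item[(c)] $u_g(y)=0$ whenever $g(y)=1$;
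\item[(d)] $z_g(x)=z_{g+\phi_x}(x)$ for all $x\in A$.
\end{enumerate}
Each equation has at most three terms. Replacing an unknown by a chain of equal copies if necessary, we may assume that each unknown occurs at most three times. Let $n_0=2^K2^{2^K}$. The number of unknowns and equations is $O(n_0)$, with a constant depending only on $C$.

A solution is determined by the vectors $u_g$. Equations (a) and (b) give $z_g(x)=2^Ku_g(x+\chi)$, and $2^K\ne0$ in $\F_3$. Thus (d) says that $u_g(y)=u_{g+\phi_{y+\chi}}(y)$. For fixed $y$, adding the nonzero function $\phi_{y+\chi}$ splits the functions $g$ into pairs, and the values at $y$ of the two members of a pair differ by $\phi(\chi)$. If $\phi(\chi)=1$, then (c) forces both unknowns in every pair to vanish. If $\phi(\chi)=0$, then it leaves exactly half of the pairs free. So the solution space of $\Sigma(\chi)$ has dimension $0$ in the first case and $n_0/4$ in the second.

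Now define a system $\Sigma_i$ by taking one copy of $\Sigma(0)$, called a sheet, for each $a\in A_i$, with one change. In equation (b) on sheet $a$, the unknown $\hat u_g(y)$ is taken from sheet $a+\pi_i(y)$. Expand every unknown, as a function of $a$, in the characters $(-1)^{a\cdot\chi}$, $\chi\in A_i$, which form a basis over $\F_3$. A shift by $\pi_i(y)$ multiplies the coefficient of $\chi$ by $(-1)^{y\cdot\chi}$. Hence $\Sigma_i$ is equivalent to the direct sum of the systems $\Sigma(\chi)$, $\chi\in A_i$, and its solution space has dimension
\begin{equation}\label{dimension}
\kappa_i=2^ip_in_0/4.
\end{equation}

We turn $\Sigma_i$ into a graph. Take a vertex for each unknown, each equation, and each occurrence of an unknown in an equation. Join each occurrence to its unknown and to its equation. All degrees are at most $3$. Give each vertex a \emph{type}: all unknowns have the same type, the type of an occurrence is its position in its equation, and the type of an equation is its sequence of coefficients. Number the possible types $4,5,\dots,D$, where $D$ is an absolute constant. Attach leaves to each vertex until its degree equals its type, and give the leaves type $1$. This is $G_i$. Applying $\pi_i$ to the sheets shows that $G_{i+1}$ is a $2$-lift of $G_i$. Moreover, $v(G_i)=2^iv(G_0)$ and $n_0\le v(G_0)\le C_1n_0$, where $C_1$ depends only on $C$.

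The vertices of $H$ are pairs consisting of a type and a value. The leaf type has a single value. Unknowns and occurrences take values in $\F_3$. The values of an equation type are the tuples that satisfy it. Two vertices of $H$ are \emph{compatible} in the following cases: one of them has the leaf type; they are an unknown and an occurrence with equal values; or they are an occurrence in position $j$ and an equation, and the value of the first is the $j$-th entry of the value of the second.

For a map $\sigma:V(G_i)\to V(H)$, let $t_v$ be the type of $\sigma(v)$. Let $\err(\sigma)$ be the number of edges mapped to incompatible pairs, plus $\sum_v(t_v-\deg(v))^2$. The maps with $\err(\sigma)=0$ correspond bijectively to the solutions of $\Sigma_i$. For a parameter $\beta>0$, give a vertex of $H$ of type $t$ the weight $e^{-\beta t^2}$. Give a pair with types $t,t'$ the weight $e^{2\beta(t+t')}$, multiplied by $e^{-\beta}$ if it is incompatible. Then
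\[
\hom(G_i,H)=e^{\beta\sum_v\deg(v)^2}Z_i,\qquad Z_i=\sum_\sigma e^{-\beta\err(\sigma)}.
\]
The first factor contributes the same amount to the free energy for every $i$. We claim that
\begin{equation}\label{soft}
3^{\kappa_i}\le Z_i\le3^{\kappa_i}(1+C_2e^{-\beta/2})^{v(G_i)}
\end{equation}
for an absolute constant $C_2$.

The lower bound is clear. For the upper bound, let $Y$ be the set of vertices that have $t_v\ne\deg(v)$ or lie on an incompatible edge, so that $|Y|\le2\err(\sigma)$. Let $Y'$ be the set of vertices within distance $2$ of $Y$. Read off a value for each unknown from $\sigma$, using $0$ if its type is wrong. This assignment satisfies all equations outside $Y'$, and it determines $\sigma$ outside $Y'$. Deleting one equation raises the dimension of the solution space by at most $1$. So at most $3^{\kappa_i+|Y'|}v(H)^{|Y'|}\le3^{\kappa_i}C_2^{|Y|}$ maps have a given set $Y$. Summing over $Y$ proves \eqref{soft}.

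By \eqref{gap}, \eqref{dimension} and \eqref{soft}, the difference of free energies in the proposition is at least
\[
\frac{\log3}{16C_1}-\log(1+C_2e^{-\beta/2}).
\]
This is positive for a large enough $\beta$, which does not depend on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{barrier}]
Suppose that $s_K/2^K$ does not tend to infinity, and take the chains from Proposition \ref{oscillate}. Fix $k$, $r$ and a distribution $p$ on colored $r$-neighborhoods. Let $\delta_i=\dist(p,Q_{k,r}(G_i))$, and let $b_i$ be the average number of vertices in an $(r+1)$-neighborhood of $G_i$. Thus $b_i\le\Delta=1+D+\dots+D^{r+1}$.

The covering map $G_{i+1}\to G_i$ sends the $(r+1)$-neighborhood of a vertex onto that of its image. Hence $b_{i+1}\ge b_i$, and this map of neighborhoods is bijective for all but a proportion at most $b_{i+1}-b_i$ of the vertices. Where it is bijective, it is an isomorphism of the induced $r$-neighborhoods. Pulling back colorings, we obtain
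\[
\delta_{i+1}\le\delta_i+2(b_{i+1}-b_i).
\]
Since $0\le\delta_i\le2$, it follows that $\sum_i|\delta_{i+1}-\delta_i|\le4\Delta+2$, independently of $K$.

List all triples $(k,r,p)$ with $p$ rational. Given $n$, for a sufficiently large admissible $K\ge n$ there is an odd $i<K$ with $|\delta_{i+1}-\delta_i|\le1/n$ for each of the first $n$ triples. Let $G_n'=G_i$ and $G_n''=G_{i+1}$. Pass to a subsequence along which $(G_n')$ is local-global convergent. Then $(G_n'')$ has the same limit sets, so the sequence alternating between $G_n'$ and $G_n''$ is local-global convergent. Their free energies for $H$ differ by at least $\epsilon$, so it is not right convergent.
\end{proof}

\section{Concluding Remarks}

The conditions of Theorem \ref{convex} are strictly weaker than those of Theorem \ref{main}. As in \cite{BCG}, take expanders satisfying the latter, and alternate between one copy and two disjoint copies. The free energies in a random field still converge, but the minimum bisection does not.

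The labels play two different roles in our proof. In Proposition \ref{describe} they only distinguish nearby vertices, and Theorem \ref{counter} shows that some device of this kind is necessary. In Proposition \ref{rank} they supply randomness that is independent of the graph. Whether this second use is necessary remains open. By Theorem \ref{barrier}, eliminating it would prove a superlinear circuit lower bound.

\end{document}
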